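# Deflationary Universe Reheated by a Tracking Higgs Condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that gravitational reheating can satisfy the dark radiation bound with a single massless, minimally coupled scalar multiplet that has no direct coupling to the inflaton. If inflation ends with a power-law stage, a field with self-coupling λ follows the Hubble rate and stores an energy of order H⁴/λ. Gravitons and inflaton quanta receive only an energy of order H⁴. The same attractor erases the large-scale fluctuations of the field. For an explicit potential we prove, at leading order, that ΔN_eff < 100λ, with less than 12λ from gravitons. The reheating temperature is enhanced by a factor of order λ^(−3/4).

## 1. Introduction

In the deflationary scenario of Spokoiny [1], as in the earlier work of Ford [2], the inflaton never decays. Its potential becomes steep, its energy falls as a⁻⁶, and gravitationally created scalar particles eventually dominate. The resulting temperature is T_r ∼ 10⁻²H_*²/M, where H_* is the Hubble rate at the transition and M is the reduced Planck mass.

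This minimal version is now regarded as excluded, for two reasons.

First, each graviton polarization is created as abundantly as a minimally coupled scalar. Figueroa and Tanin [3] concluded that the scenario is inconsistent unless there are hundreds of scalars. Inflaton quanta add further dark radiation [4]. A recent estimate [5] gives ΔN_eff ≃ 1.4 from gravitons alone, while the present limit is ΔN_eff < 0.107 [6].

Second, the Higgs field forms a condensate that varies strongly across the observable Universe. If it contributes to reheating, the curvature perturbation is far too large [7].

The known remedies, reviewed in [5], use a direct inflaton coupling, many light fields, heavy decaying particles, or a curvature coupling of order one or more [8]. We use none of these. The treatments of a self-interacting field in [3,7] assume the de Sitter equilibrium λh⁴ ∼ H⁴ [9]. When H falls steadily, the field lags behind and approaches λh² ∼ H² instead.

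This behaviour is itself known. It is a scaling solution [10], and it appears in stochastic inflation [11]. The closest work is that of Passaglia, Hu, Long and Zegeye [12]. They found a Higgs energy of order H⁴/λ, insensitive to the initial amplitude, in models that are later reheated by inflaton decay.

The new step is to make this condensate the only source of the hot Universe. This is not automatic, because a falling H also enhances long-wavelength gravitons and inflaton quanta. We exhibit a potential for which both obstructions disappear, and we obtain

$$\Delta N_{\rm eff}<100\,\lambda,\qquad \Delta N_{\rm eff}^{\rm grav}<12\,\lambda,\qquad T_r>0.026\,\lambda^{-3/4}\,\frac{H_*^2}{M}.\tag{1}$$

The present limit is therefore satisfied for λ ≤ 10⁻³, and the graviton part alone satisfies it for λ ≤ 8×10⁻³.

We work in the usual leading approximation:

- The condensate is classical and λ is constant.
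- Regions larger than the horizon evolve independently.
- Gravitons and inflaton quanta obey linear equations.

Within this approximation, (1) is proved. The Standard Model value of λ is discussed at the end.

## 2. Dynamics of the Universe with a tracking stage

Consider Einstein gravity, a canonical inflaton φ, and a minimally coupled doublet with modulus h and potential λh⁴/4. Its mass is negligible, and its energy eventually passes to the ordinary plasma. We write N = ln a and ε = −d ln H/dN. A prime denotes a derivative with respect to conformal time η.

At constant ε, the dark radiation produced per logarithmic interval of k scales as k^{(1−3ε)/(1−ε)}. A long tracking stage thus requires ε < 1/3. We choose

$$H=\frac{H_*}{a^{1/4}+a^3},\qquad x\equiv a^{11/4}.\tag{2}$$

This is an exact solution for the potential given parametrically by

$$\frac{d\varphi}{dN}=\sqrt{2\epsilon}\,M,\qquad V=\frac{11}{4}\,\frac{M^2H_*^2}{a^{1/2}(1+x)^3}.\tag{3}$$

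In units H_* = 1 we have

$$\epsilon=\frac{1+12x}{4(1+x)},\qquad \epsilon_N=\left(\epsilon-\tfrac14\right)(3-\epsilon),\qquad \mathcal H\equiv aH=\frac{x^{3/11}}{1+x}.\tag{4}$$

For x ≪ 1 the potential is proportional to exp(−φ/√2M), and ε = 1/4. We call this the tracking stage. Inflation ends at x = 3/8, where H ≃ 0.8H_*. For x ≫ 1 we reach the deflationary stage, with ε = 3.

The bounds below refer to (2) with a long tracking stage. In a complete model this stage is preceded by a slow-roll plateau with Hubble rate H₁, which generates the observed perturbations. As in [1], the potential must also steepen further at very large x, where it no longer affects the expansion.

### 1) Tracking stage

The condensate obeys

$$h_{NN}+(3-\epsilon)h_N+\lambda h^3/H^2=0.\tag{5}$$

For ε = 1/4 there is a solution h_tr = (5/8λ)^{1/2}H. Put h = (1−w)h_tr and q = −w_N. Then

$$q_N=\tfrac58\,w(1-w)(2-w)-\tfrac94\,q.\tag{6}$$

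The strip w − w^{5/4} ≤ q ≤ w, with 0 ≤ w ≤ 1, is invariant. On its upper edge,

$$(q-w)_N=-\tfrac58\,w^2(3-w)\le0,$$

and on its lower edge,

$$(q-w+w^{5/4})_N=\tfrac58\,w^{3/2}(1-\sqrt w)^2(2+\sqrt w)\ge0.$$

A field starting at rest from h₀ has q = (1−w)/4. It lies in the strip if h₀ ≤ 0.8h_tr. For small λ this condition fails only with exponentially small probability, since the plateau gives h₀ ≲ λ^{−1/4}H₁ [9].

Inside the strip, y = w^{−1/4} − 1 satisfies y_N ≥ y/4. Initially y ≥ h₀/4h_tr. Since h_tr ∝ e^{−N/4}, at every later time

$$0\le q\le w\le\left(1+\frac{h_0}{4h_{\rm tr}}\right)^{-4}.\tag{7}$$

Now fix the field on observable scales and average over shorter modes. The doublet has four real components, so the conditional probability that h₀ < b is at most (b/h_c)⁴ for some h_c. Free diffusion during N_p further e-folds on the plateau gives h_c = 0.27√N_p H₁, so we may take h_c ∼ H₁. Using (1+t)⁴ ≥ 1+t⁴, we find

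$$\langle w\rangle\le\int_0^1\frac{ds}{1+s/\delta}=\delta\ln(1+1/\delta),\qquad \delta=\frac{100\,H^4}{\lambda^2h_c^4}.\tag{8}$$

This holds whatever the value of the long-wavelength field. Up to a factor of order one, (8) evaluated at the end of the tracking stage bounds the non-adiabatic contrast of the final radiation on observable scales. Fluctuations generated during tracking have much shorter wavelengths. The perturbation found in [7] is thus suppressed by (H/H₁)⁴, up to a logarithm, and the radiation inherits the adiabatic perturbation of the inflaton.

### 2) Energy of the condensate

We follow the tracking solution through the transition. Write h = (5/8λ)^{1/2}a^{−1/4}u(x), with u(0) = 1. Integrating (5) twice gives u = 𝒯[u], where

$$\mathcal T[u]=1-\frac{10}{11}\,x^{1/11}\!\int_0^x\! t^{-12/11}\Big[(1+t)K(t)-\frac1{10}\Big]dt,$$

$$K(x)=\frac{x^{-10/11}}{11}\int_0^x t^{-1/11}(1+t)\,u^3\,dt.\tag{9}$$

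The map 𝒯 reverses inequalities between positive functions, and it maps polynomials to polynomials. In particular,

$$\frac{1-\mathcal T[1-x/8]}{x}=0.12976+0.00929x-0.002878x^2+0.000235x^3-0.0000067x^4,$$

$$\frac{1-\mathcal T[1-x/7]}{x}=0.12721+0.00749x-0.003164x^2+0.000303x^3-0.0000100x^4.$$

For 0 < x ≤ 3 the first expression is below 0.140 < 1/7, and the second is above 0.127 > 1/8.

The solution starts as u = 1 − 31x/240 + O(x²), between 1 − x/7 and 1 − x/8. At a first point of contact with either line, the two estimates would place u strictly between the lines, which is a contradiction. Hence

$$1-x/7<u<1-x/8,\qquad 0<x\le3.\tag{10}$$

The field has not yet crossed zero at x = 3. Afterwards it oscillates and decays, and we bound its energy without following the decay.

In terms of χ = ah, the classical matter action is that of flat space with an added mass term −U, where

$$U=\frac{a''}{a}=\frac{x^{6/11}\,(7/4-x)}{(1+x)^3}.\tag{11}$$

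Let 𝓔 be the mean comoving energy density of all matter fields, including gradients and decay products. With brackets now denoting spatial averages,

$$\mathcal E'=-\tfrac12U'\langle\chi^2\rangle,\qquad \mathcal E\ge\tfrac14\lambda\langle\chi^2\rangle^2-\tfrac12U\langle\chi^2\rangle.\tag{12}$$

The function U vanishes at x = 7/4. It falls to U < −0.0355 at x = 3, reaches a minimum above −0.0385 at x ≃ 3.84, and then rises monotonically to zero.

By (10), λχ² > 0.477 at x = 7/4, and λχ² > 0.371 for 7/4 ≤ x ≤ 3. Since 𝓔 grows while U falls, at the minimum of U we have

$$\lambda\mathcal E>\tfrac14(0.477)^2+\tfrac12(0.371)(0.0355)>0.0634.$$

From then on, define X > 0 by 𝓔 = λX²/4 + |U|X/2. The second relation in (12) gives X ≥ ⟨χ²⟩. The first gives

$$(\lambda X+|U|)\,X'=(X-\langle\chi^2\rangle)\,U'\ge0.$$

So X never decreases from its initial value, which satisfies λX > 0.466. At late times U → 0 and 𝓔 → a⁴ρ_r, where ρ_r is the density of ordinary radiation. Therefore

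$$a^4\rho_r>\frac{0.054}{\lambda}\,H_*^4.\tag{13}$$

### 3) Gravitons and inflaton quanta

Both kinds of mode obey v″ + (k² − z″/z)v = 0 and start in the vacuum. Here z = a for each graviton polarization, and z = a√ε for the inflaton, including its metric perturbation. Each species leaves an energy

$$a^4\rho=\frac{D}{2\pi^2},\qquad D=\int_0^\infty k^3|\beta_k|^2dk,\tag{14}$$

where β_k is the Bogoliubov coefficient. We bound D from above.

Let Z = z′/z. The function (v′ − Zv)/k has the same |β_k| as v. It obeys

$$f''+(k^2-W)f=0,\qquad W=Z^2-Z'=\mathcal H^2Q(\epsilon).\tag{15}$$

For gravitons Q = ε. For the inflaton, (4) gives

$$Q=\frac{273}{64}+\frac{17}{8}\epsilon-\frac34\epsilon^2-\frac{45}{16\epsilon}+\frac{27}{64\epsilon^2}.$$

Also W′ = ℋ³Q₁, where Q₁ = 2(1−ε)Q + ε_N dQ/dε.

On 1/4 ≤ ε ≤ 3 these elementary functions satisfy

$$\begin{aligned}
&\text{inflaton:}&&0<Q\le\tfrac{10}3\epsilon,\qquad |Q_1|\le10\epsilon,\qquad Q\le\tfrac14\ \text{ for }\epsilon\le\tfrac13;\\
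&\text{gravitons:}&&|Q_1|\le4\epsilon;\\
&\text{both:}&&xQ/(1+x)\le3.2.
\end{aligned}\tag{16}$$

For the inflaton, the minimum of Q is 0.136. The maxima of Q/ε, |Q₁|/ε and xQ/(1+x) are 3.30, 9.85 and 3.17. They occur near ε = 0.86, 0.53 and 2.65, respectively.

The integrals we need follow from ∫ℋ^p dN = (4/11)B(3p/11, 8p/11). With this weight, ε has mean 1 and mean square (p+5/2)/(p+1). For p = 5 its mean cube is 103/56. Thus

$$\int\mathcal H^3\epsilon^2dN=0.3122,\qquad\int\mathcal H^5\epsilon^2dN=0.0653,\qquad\int\mathcal H^5\epsilon^3dN=0.0961.\tag{17}$$

The integral I = ∫W dη equals 4π/(11 sin(3π/11)) = 1.512 for gravitons. For the inflaton it is larger by the factor 325/64 − (99/16)12^{−3/11}, which gives I = 2.927.

We use three estimates, each relying on W > 0.

**Intermediate k.** Write f = αe^{−ikη} + βe^{ikη} with the usual variation of constants, and put |α| = cosh r, |β| = sinh r. Then

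$$|\alpha'|=|\beta'|=\frac{W|f|}{2k},\qquad |r'|\le\frac{W}{2k}.$$

The second relation gives the known bound [13]

$$|\beta_k|\le\sinh(I/2k).\tag{18}$$

**Small k.** Choose times η₁ < η₂. Let I₁ and I₂ be the integrals of W before η₁ and after η₂. For η > η₁, the Volterra equation for f and the inequality |sin kt| ≤ kt give

$$|f(\eta)|\le e^{r_1}+\int_{\eta_1}^\eta(\eta-t)\,W|f|\,dt.$$

Hence |f| ≤ e^{r₁}F, where F″ = WF, F(η₁) = 1 and F′(η₁) = 0. Integrating |α′| + |β′| then gives e^{r₂} ≤ e^{r₁}(1 + F′(η₂)/k).

The function F is known exactly:

$$F=\frac{z_1+c\,(m-m_1)}{z},\qquad c=\frac{Z_1}{z_1},\qquad m=\int_{-\infty}^\eta z^2d\eta.$$

The ratio m/z is a positive solution of the same equation and vanishes at η = −∞. It is therefore convex and increasing, which means Zm ≤ z². It follows that F ≥ cm/z.

For gravitons m = 4a^{5/4}/5 + a⁴/4, and for the inflaton m = a^{5/4}/5 + 3a⁴/4. Since Z ≥ ℋ, both give Zm ≥ z²/4. Thus F′ = cz − ZF ≤ 3cz/4. Using |r′| ≤ W/2k outside the interval, we obtain

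$$|\beta_k|\le\frac12\exp\!\Big(\frac{I_1+I_2}{2k}\Big)\Big(1+\frac{3c\,z_2}{4k}\Big).\tag{19}$$

Take a₂² = 1.6/k. By (16), I₂ ≤ k.

Let k₁ = 32^{−3/11}/2 = 0.1943. For k ≤ k₁ take a₁^{3/4} = 2k. Then x₁ = (k/k₁)^{11/3}/32, and ε₁ ≤ 1/3.

For the inflaton, I₁ ≤ 2k/3 and z₂ ≤ √3 a₂. With j = ε_N/2ε ≤ 121x/8, we also have

$$c=\frac{2a_1^{-1/4}(1+j_1)}{\sqrt{(1+x_1)(1+12x_1)}}\le2(2k)^{-1/3}(1+9x_1).$$

For gravitons, I₁/2k ≤ 1/3 + 5x₁/7, z₂ = a₂ and c ≤ (2k)^{−1/3}. So for k ≤ k₁, (19) becomes

$$|\beta_k|\le3.01\,k^{-11/6}+18.2\quad\text{(inflaton)},\qquad |\beta_k|\le0.867\,k^{-11/6}+1.6\quad\text{(gravitons)}.\tag{20}$$

For the inflaton at k₁ < k < 0.4 we keep x₁ = 1/32. There c < 3.07 and I₁ < 0.13, so

$$k^3|\beta_k|^2\le\frac e4\,e^{0.13/k}\,(k^{3/2}+5.05)^2.\tag{21}$$

**Large k.** Put L = ln(1+|β_k|²). For a smooth, compactly supported W without bound states, the trace identities of Zakharov and Faddeev [14] read

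$$\int_0^\infty k^2L\,dk=\frac\pi8\int W^2d\eta,\qquad\int_0^\infty k^4L\,dk=\frac\pi{32}\int(W'^2+2W^3)\,d\eta.\tag{22}$$

Our W is positive, so it has no bound states. It is also integrable, so β_k converges pointwise when a smooth cutoff on W is removed. By Fatou's lemma, the right sides of (22) remain upper bounds. The Cauchy–Schwarz inequality, with (16) and (17), then gives

$$\int_0^\infty k^3L\,dk<1.36\quad\text{(inflaton)},\qquad \int_0^\infty k^3L\,dk<0.1221\quad\text{(gravitons)}.$$

The function t/ln(1+t) is increasing. Hence (18) implies |β_k|² ≤ 2.55L for the inflaton at k ≥ 1, and |β_k|² ≤ 2.69L for gravitons at k ≥ 1/2.

It remains to add the pieces. We integrate (20) exactly. The bounds on k³|β_k|² from (18) and (21) are convex, so the trapezoidal rule at the listed nodes overestimates their integrals.

| Estimate | Inflaton | Each graviton polarization |
|---|---|---|
| (20), k < k₁ | 17.4 | 1.35 |
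| (21) | 6.4 (nodes k₁, 0.4) | not used |
| (18) | 4.9 (nodes 0.4, 0.5, 0.7, 1) | 0.40 (nodes k₁, 0.25, 0.35, 0.5) |
| (22) | 3.5 (k > 1) | 0.33 (k > 0.5) |
| Bound on D | 32.2 | 2.08 |

With two graviton polarizations, (14) gives

$$a^4\rho_{\rm grav}<0.211\,H_*^4,\qquad a^4\rho_{\rm dark}<1.85\,H_*^4,\tag{23}$$

where ρ_dark includes the inflaton quanta. Neither bound depends on λ.

### 4) Reheating

If the plasma thermalizes above the electroweak scale, then ΔN_eff = 2.9ρ_dark/ρ_r, with the ratio taken at that time [4]. Equations (13) and (23) give the first two inequalities in (1).

The inflaton density approaches 3M²H_*²a⁻⁶. Equating it to ρ_r = EH_*⁴a⁻⁴ gives

$$T_r=\Big(\frac{10}{3\pi^2g_*}\Big)^{1/4}E^{3/4}\,\frac{H_*^2}{M}.\tag{24}$$

With E > 0.054/λ and g_* ≤ 106.75, this is the third inequality. At λ = 10⁻³ it reads T_r > 4.6H_*²/M, about 400 times the estimate of [1]. The lowest admissible H_* is correspondingly about 20 times smaller.

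As an example, take λ = 10⁻³ and H₁ = 3×10¹³ GeV. Let H fall by a factor 10⁴ during tracking, which takes 37 e-folds. Then H_* ≃ 2×10⁹ GeV, and

$$T_r>7\ {\rm GeV},\qquad\Delta N_{\rm eff}<0.1,\qquad\langle w\rangle<2\times10^{-7}.$$

Modes that leave the horizon on the plateau are not covered by (23). The long-wavelength formula of [4] estimates their contribution to a⁴ρ_dark/H_*⁴ as 0.05H_*/(ε_pH₁), where ε_p ∼ 10⁻³ is the plateau value of ε. This is a few times 10⁻³ in the example, and it vanishes for a long tracking stage.

Finally, consider the Standard Model Higgs field itself. Its potential must be stable at the field values reached here, which calls for a top mass about two standard deviations below the measured one [15]. The coupling is then roughly (0.5–1)×10⁻². Equation (1) bounds the graviton contribution by 0.06–0.12, compared with the usual 1.4. The large-scale fluctuations are again removed by (8).

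We have not shown that inflaton quanta satisfy the present limit at these values of λ, and we have not included the running of λ. Our bound is not sharp, and we have not optimized the transition (2). The complete scenario is established here for λ ≤ 10⁻³. For that range the Standard Model running must be modified, or the condensate must belong to another scalar multiplet that transfers its energy to ordinary matter.
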